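\documentclass[conference,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Tran}{T_{\mathrm{ran}}}

\title{Nonlinear codes beat the $\pi/4$ bound for random access to a bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random reads are needed, in expectation, to recover a prescribed bit from a DNA storage system holding $k$ information strands. Symmetric linear ensembles of bounded column weight need at least $(\pi/4-o(1))k\approx0.7854k$ reads, and the best known construction needs about $0.7869k$. We prove that $\pi/4$ is not a limit of the sampling channel. There are nonlinear codes of positive rate, with strand length independent of $k$, that recover every bit of every message without error from at most $0.7845k$ reads in expectation. For a uniformly random message, the constant improves to $0.783$. The codes reveal the ones of the message ahead of its zeros, so that the hidden bits become biased and cheaper to describe. The same construction outperforms every linear code, including array codes, in a tradeoff between random access and full recovery.
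\end{abstract}

\section{Introduction}
In DNA-based storage, $k$ information strands are encoded into $n$ strands, and each read returns a uniformly random encoded strand. A user who wants one item of the data keeps reading until that item is determined. The random-access problem, introduced in~\cite{cover}, asks how small the expected number of reads can be for the worst item. Uncoded storage needs $k$ reads, and at least $(k+1)/2$ are necessary~\cite{cover}.

Work on this problem has concentrated on linear codes. It includes formulas for the expectation~\cite{combinatorial,variables}, geometric constructions~\cite{geometry}, and improved codes and bounds for small parameters~\cite{wang}. For large $k$, Boruchovsky et al.~\cite{first} reached the normalized expectation $\pi^2/12\approx0.8225$.

Two recent papers point to $\pi/4=0.78539\ldots$ as the natural limit. Hofmeister, Bitar, and Yaakobi~\cite{hby} used LT codes to reach approximately $0.7869$, and showed that binary fully symmetric codes of bounded column weight cannot go below $\pi/4$ under peeling. Bar-Lev, Elishco, and Gabrys~\cite{beg} proved the same lower bound under optimal decoding, for symmetric linear ensembles of bounded column weight over arbitrary fields. It is then natural to ask whether $\pi/4$ is imposed by the sampling channel itself or only by the codes considered so far.

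In this work, we show that the channel does not impose it when the requested item is a bit. For the linear codes above, a bit costs exactly as much as the strand that contains it, so the bound of~\cite{beg} applies unchanged. We construct nonlinear codes that need at most $0.7845k$ reads in expectation. The guarantee is of the same kind as for linear codes: the encoder is deterministic, the decoder never errs, and the bound holds for every message and every bit. For a uniformly random message we obtain $0.783k$. We know of no earlier code below $\pi/4$. We also prove a separation from \emph{all} linear codes. Suppose that the whole message must be recoverable from $(1+\varepsilon)k$ reads. Then a linear code recovers a requested bit from half as many reads with probability at most about $\sqrt\varepsilon$, whereas our codes achieve $1.33\sqrt\varepsilon$ for small $\varepsilon$.

Our strands consist of layers of pointers to positions holding a prescribed value, and each layer is compressed against the layers before it. This architecture, with independent codebooks and Wyner--Ziv binning~\cite{wz}, is the multiple description scheme of Pradhan, Puri, and Ramchandran~\cite{ppr1,ppr2}. We analyze it directly because we need zero error for every message and every bit. The new ingredient is to reveal the two values of a bit at different rates, together with an integral inequality showing that this pays. Multiple descriptions under erasure distortion were studied by Ahmed and Wagner~\cite{aw}. Roozbehani and Polyanskiy~\cite{rp} showed that nonlinear codes can beat systematic linear codes on the erasure channel in a different setting, where the decoder may err and the criterion is the bit error rate.

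The margin below $\pi/4$ is small, and the strands we need are long. We do not determine the optimal constant, and we obtain no improvement when a whole strand is requested.

\section{Notation and Problem Formulation}\label{sec:model}
We write $[k]=\{1,\ldots,k\}$, and $\log$ denotes the natural logarithm. A strand consists of $\ell$ bits, where $\ell$ is even, so that it corresponds to $\ell/2$ nucleotides. A message $\bfx\in\{0,1\}^m$ consists of $k$ strands, where $m=k\ell$. A \emph{code} of length $n$ is any map
\[
 \cC:\{0,1\}^m\to\bigl(\{0,1\}^\ell\bigr)^n .
\]
The $t$-th read is the pair $(J_t,\cC(\bfx)_{J_t})$, where $J_1,J_2,\ldots$ are independent and uniform on $[n]$.

A set $A\subseteq[n]$ \emph{determines} the bit $x_i$ of $\bfx$ if $x_i'=x_i$ for every message $\bfx'$ whose encoding agrees with that of $\bfx$ on $A$. The \emph{recovery time} of this bit is
\[
 \tau_i(\bfx)=\min\bigl\{t\geq0:\{J_1,\ldots,J_t\}\text{ determines }x_i\bigr\}.
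\]
We consider the worst message and a uniformly random message,
\begin{align*}
 \Tmax(\cC)&=\max_{i\in[m]}\ \max_{\bfx}\ \E[\tau_i(\bfx)],\\
 \Tran(\cC)&=\max_{i\in[m]}\ 2^{-m}\sum_{\bfx}\E[\tau_i(\bfx)],
\end{align*}
where the expectations are over the reads only.

We call $\cC$ \emph{linear} if it is linear over $\F_2$. This includes array codes, as well as the usual codes that identify strands with elements of $\F_{2^\ell}$ and apply a generator matrix. For the latter, suppose that the unit vector of an information strand is outside the span of the sampled columns. Then that strand takes all $2^\ell$ values among the messages consistent with the reads, so none of its bits is determined. Hence, $\tau_i(\bfx)$ is the usual recovery time of the strand containing $x_i$, and both $\Tmax$ and $\Tran$ equal the quantity studied in~\cite{cover,hby,beg}.

\begin{theorem}\label{thm:main}
There are constants $k_0,\ell_0,c_0$ such that, for every $k\geq k_0$ and every even $\ell\geq\ell_0$, there are codes $\cC$ and $\cC'$ of length at most $c_0k$ with
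\[
 \Tmax(\cC)\leq0.7845\,k
 \qquad\text{and}\qquad
 \Tran(\cC')\leq0.783\,k .
\]
Both constants are smaller than $\pi/4$.
\end{theorem}

The proof has three parts. Section~\ref{sec:construction} builds a code from a finite list of layers. Section~\ref{sec:limit} lets the number of layers grow and bounds the recovery time by a product of two integrals. Section~\ref{sec:integral} shows that this product can be smaller than $\pi/4$. The separation from all linear codes is Theorem~\ref{thm:separation} in Section~\ref{sec:separation}.

\section{A Nonlinear Code Construction}\label{sec:construction}
We first balance the message as in~\cite{knuth}. Let $\nu(\bfx)$ be the least $\nu\geq0$ such that complementing the first $\nu$ bits of $\bfx$ gives a word with exactly $m/2$ ones, and let $\bfy=\bfy(\bfx)$ be that word. Such a $\nu$ exists, because the weight moves in unit steps from its initial value $w$ to $m-w$. Complementing all of $\bfx$ preserves $\nu$ and complements $\bfy$. Therefore, each $y_i$ is uniform when $\bfx$ is uniform. Every strand will store $\nu(\bfx)$, so it suffices to recover $y_i$.

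For $\blam=(\lambda_0,\lambda_1)\in[0,\infty)^2$ and $b\in\{0,1\}$, let
\begin{equation}\label{eq:g}
 u(\blam)=\frac{e^{-\lambda_0}+e^{-\lambda_1}}{2},\qquad
 g_b(\blam)=\frac{e^{-\lambda_b}}{2}\log_2\frac{2u(\blam)}{e^{-\lambda_b}} .
\end{equation}
If a uniform bit is revealed with probability $1-e^{-\lambda_b}$ when its value is $b$, then $u(\blam)$ is the probability that it stays hidden, and $g_0(\blam)+g_1(\blam)$ is its conditional entropy.

A \emph{schedule} consists of a positive integer $K$ and layers $s=1,\ldots,L$. Layer $s$ has an integer \emph{threshold} $t_s$, a \emph{value} $b_s\in\{0,1\}$, and an \emph{intensity} $r_s>0$, where $1\leq t_1\leq\cdots\leq t_L\leq K$. Let
\[
 \sigma_b(s)=\sum_{s'\leq s:\ b_{s'}=b}r_{s'},\qquad
 \kappa_b(t)=\sum_{s:\ t_s\leq t,\ b_s=b}r_s,
\]
and write $\bsig=(\sigma_0,\sigma_1)$. The \emph{cost} of the schedule is
\begin{equation}\label{eq:cost}
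 c=\sum_{s=1}^{L}r_s\,g_{b_s}\bigl(t_s\bsig(s-1)\bigr)+\frac{u(K\bsig(L))}{K}.
\end{equation}

\begin{proposition}\label{prop:code}
Fix a schedule of cost $c<1/k$, and let $\eta>0$. For every sufficiently large $n$, and then for every sufficiently large even $\ell$, there is a code of length $n$ with the following properties for every message $\bfx$.
\begin{enumerate}
\item[(i)] Every set of $K$ strands determines all bits of $\bfx$.
\item[(ii)] For all $i\in[m]$ and $t\in[K]$, the fraction of $t$-subsets of $[n]$ that do not determine $x_i$ is at most $e^{-t\kappa_{y_i}(t)}+\eta$.
\end{enumerate}
\end{proposition}

We describe the encoder and the decoder before giving the proof. Fix $\theta>0$ such that
\begin{equation}\label{eq:theta}
 c+\theta\Bigl(2+\sum_{s}r_s\Bigr)<\frac1k ,
\end{equation}
and put
\begin{align*}
 w_s&=\lceil r_sm/2\rceil,\\
 h_s&=\bigl\lceil mr_s\bigl(g_{b_s}(t_s\bsig(s-1))+\theta\bigr)\bigr\rceil,\\
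 h&=\bigl\lceil m\bigl(u(K\bsig(L))+\theta\bigr)/K\bigr\rceil .
\end{align*}
A \emph{table} contains, for each $j\in[n]$ and $s\in[L]$, an infinite sequence of \emph{entries} from $[m]^{w_s}$, indexed by the positive integers. It also contains an $h\times m$ binary matrix $B_j$ for each $j\in[n]$. In a random table, all entries and matrices are independent and uniform.

An entry of the sequence $(j,s)$ is \emph{admissible} if $y_i=b_s$ for each of its coordinates $i$. Since $\bfy$ is balanced, this has probability $2^{-w_s}$. Let $P_{j,s}$ be the first admissible entry, and let $I_{j,s}$ be its index. This is rejection sampling, as used for channel simulation in~\cite{hjmr}. For fixed $\bfy$, the lists $P_{j,s}$ are independent, and the coordinates of $P_{j,s}$ are independent and uniform on $Y_{b_s}$, where $Y_b=\{i:y_i=b\}$. Strand $j$ stores the residues
\[
 I_{j,s}\bmod 2^{h_s},\qquad s\in[L],
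\]
the parity bits $B_j\bfy$, and a header specified below.

For $A\subseteq[n]$, let $U(A,s)$ be the set of positions that occur in no list $P_{j,s'}$ with $j\in A$ and $s'\leq s$. A decoder that knows these lists knows $U(A,s)$ and all bits of $\bfy$ outside it. To decode $P_{j,s}$, we use a set $A\ni j$ of $t_s$ strands whose earlier layers are already decoded. Write $U=U(A,s-1)$, $b=b_s$, and $\blam=t_s\bsig(s-1)$. An entry is \emph{plausible} if all its coordinates lie in $U\cup Y_b$ and at most
\begin{equation}\label{eq:v}
 v=e^{-\lambda_b}w_s+m^{2/3}
\end{equation}
of them lie in $U$. The decoder can test this condition. It outputs the first plausible entry of the sequence $(j,s)$ whose index has the stored residue.

\begin{lemma}\label{lem:decode}
Fix $n\geq K$. For every balanced $\bfy$, a random table has the following properties with probability $1-o(1)$ as $m\to\infty$, uniformly in $\bfy$.
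\begin{enumerate}
\item[(a)] For all $s\in[L]$, all $A\subseteq[n]$ with $|A|=t_s$, and all $j\in A$, the rule above outputs $P_{j,s}$.
\item[(b)] For all $A\subseteq[n]$ with $|A|=K$, the columns indexed by $U(A,L)$ in the matrix obtained by stacking the $B_j$, $j\in A$, are linearly independent.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:code}.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
We first deal with positions that occur in too few lists. For $i\in[m]$ and $t\in[K]$, let $\phi_i(t)$ be the fraction of $j\in[n]$ such that $i$ occurs in no $P_{j,s}$ with $t_s\leq t$. This is an average of $n$ independent indicators, each of mean at most $e^{-\kappa_{y_i}(t)}$, since $(1-2/m)^{w_s}\leq e^{-r_s}$. Call $i$ \emph{exceptional} if
\[
 \phi_i(t)>e^{-\kappa_{y_i}(t)}+\eta/K\quad\text{for some }t\in[K].
\]
Let $\beta=4Ke^{-2n\eta^2/K^2}$. By Hoeffding's inequality, each position is exceptional with probability at most $\beta/4$. By Markov's inequality, there are at most $\beta m$ exceptional positions with probability at least $3/4$. Take $n\geq K$ so large that $\beta\leq1/2$ and $H_2(\beta)+\beta\leq\theta$, where $H_2$ is the binary entropy function. Then any set of at most $\beta m$ positions, together with their values, can be described by $\lceil\theta m\rceil$ bits.

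Next, we remove the randomness by the standard argument of~\cite{newman}. A table is \emph{good} for $\bfx$ if (a) and (b) hold for $\bfy(\bfx)$ and there are at most $\beta m$ exceptional positions. For large $m$, this has probability at least $1/2$. Among $m+1$ independent tables, none is good for a given $\bfx$ with probability at most $2^{-m-1}$. Hence, we can fix $m+1$ tables such that every message has a good one.

The encoder uses the first table that is good for $\bfx$. The header of every strand contains the number of this table, the integer $\nu(\bfx)$, and the exceptional positions with their values in $\bfy$. By~\eqref{eq:cost} and~\eqref{eq:theta}, the number of bits in a strand is at most
\[
 \sum_sh_s+h+\theta m+O(\log m)\leq\frac mk=\ell
\]
for large $m$. The unused bits are set to zero.

Suppose that a set $A$ of $t\geq1$ strands is available. By (a) and induction on $s$, the decoder finds $P_{j,s}$ for every $j\in A$ and every layer with $t_s\leq t$, using a fixed $t_s$-subset of $A$ that contains $j$. It outputs the bits that occur in these lists or in the header. If $t=K$, it also finds all remaining bits from the parity bits, by (b). This decoder depends only on the strands in $A$, and it is correct for every message. Therefore, every bit that it outputs is determined by $A$. This proves (i).

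An exceptional bit is determined by any single strand. For any other position $i$, the fraction of $t$-subsets in whose decoded lists $i$ does not occur is at most
\[
 \phi_i(t)^t\leq e^{-t\kappa_{y_i}(t)}+t\eta/K,
\]
since $z\mapsto z^t$ is increasing and $t$-Lipschitz on $[0,1]$. This proves (ii).
\end{proof}

\section{The Asymptotic Recovery Time}\label{sec:limit}
A \emph{profile} is a pair $\brho=(\rho_0,\rho_1)$ of continuous, nondecreasing, piecewise linear functions on $[0,\infty)$ with $\rho_b(0)=0$ and $\rho_b(\alpha)=\alpha$ for all large $\alpha$. Define
\begin{align}
 R&=\int_0^\infty\sum_{b\in\{0,1\}}g_b\bigl(\alpha\brho(\alpha)\bigr)\,\rho_b'(\alpha)\,d\alpha,\label{eq:R}\\
 M_b&=\int_0^\infty e^{-\alpha\rho_b(\alpha)}\,d\alpha,\qquad M=\frac{M_0+M_1}{2}.\label{eq:M}
\end{align}
Up to reciprocal scale factors, $R$ will be the length of a strand and $M_b$ the recovery time of a bit of value $b$.

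\begin{proposition}\label{prop:limit}
For every profile and every $\varepsilon>0$, there are $k_0,\ell_0,c_0$ such that, for all $k\geq k_0$ and all even $\ell\geq\ell_0$, some code $\cC$ of length at most $c_0k$ satisfies
\begin{align*}
 \Tmax(\cC)&\leq\bigl(R\max\{M_0,M_1\}+\varepsilon\bigr)k,\\
 \Tran(\cC)&\leq(RM+\varepsilon)k .
\end{align*}
\end{proposition}

\begin{proof}
Fix $\varepsilon'>0$ and an integer $a>1/\varepsilon'$. For a large integer $N$, let $K=aN$. For each $t\in[K]$ and $b\in\{0,1\}$, include a layer with threshold $t$, value $b$, and intensity
\[
 \frac1N\Bigl(\rho_b\Bigl(\frac tN\Bigr)-\rho_b\Bigl(\frac{t-1}N\Bigr)\Bigr),
\]
omitting layers of intensity zero. Then $t\kappa_b(t)=\alpha\rho_b(\alpha)$ at $\alpha=t/N$. For a layer $s$ with threshold $t$, the vector $t\bsig(s-1)$ differs from $\alpha\brho(\alpha)$ by $O(1/N)$. Since $g_b$ is continuous, \eqref{eq:cost} gives
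\[
 \lim_{N\to\infty}Nc=\int_0^a\sum_bg_b\bigl(\alpha\brho(\alpha)\bigr)\rho_b'(\alpha)\,d\alpha+\frac{u(a\brho(a))}{a}.
\]
The right side is smaller than $R+\varepsilon'$. Hence, for large $N$, Proposition~\ref{prop:code} applies with $k_1=\lfloor N/(R+\varepsilon')\rfloor$ information strands. We use it with $\eta=1/K$ and with $n$ so large that $n/(n-K)\leq1+1/N$.

The distinct strands appear in a uniformly random order. After $t$ of them have appeared, the expected wait for the next one is $n/(n-t)$, whichever strands they are. Therefore, for $b=y_i$,
\begin{align*}
 \E[\tau_i(\bfx)]&\leq\frac{n}{n-K}\sum_{t=0}^{K-1}\bigl(e^{-t\kappa_b(t)}+\eta\bigr)\\
 &\leq\Bigl(1+\frac1N\Bigr)(NM_b+2),
\end{align*}
where the second step uses that $e^{-\alpha\rho_b(\alpha)}$ is nonincreasing. After division by $k_1$, the last expression tends to $(R+\varepsilon')M_b$ as $N\to\infty$. For a uniform message, $b=y_i$ is uniform. Taking $\varepsilon'$ small and $N$ large thus gives both bounds for $k=k_1$, with $\varepsilon/2$ in place of $\varepsilon$, for all even $\ell\geq\ell_0$.

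For $k>k_1$, cover the information strands by $D=\lceil k/k_1\rceil$ blocks of $k_1$ strands each, allowing overlaps, and encode each block separately. The total length is $Dn\leq2nk/k_1$. A read belongs to a given block with probability $1/D$, so the expected recovery time is at most $D$ times that within the block. A uniform message is uniform on each block. Since $Dk_1/k\to1$, the bounds hold for all large $k$.
\end{proof}

\section{The Integral Inequality}\label{sec:integral}
For $\rho_0(\alpha)=\rho_1(\alpha)=\alpha$, we have
\[
 R=M=\int_0^\infty e^{-\alpha^2}\,d\alpha=\frac{\sqrt\pi}{2},
\]
and hence $RM=\pi/4$. The corresponding non-recovery curve $e^{-\alpha^2}$ is, up to scaling, the equality case of the Cauchy--Schwarz step in~\cite{hby,beg}. We show that this profile is not optimal, by considering
\begin{equation}\label{eq:profile}
 \rho_1(\alpha)=\alpha+d(\alpha),\qquad\rho_0(\alpha)=\alpha-d(\alpha).
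\end{equation}
While $d$ increases, the layers point mostly to ones, and these pointers cost slightly more than in the symmetric profile. While $d$ returns to zero, they point mostly to zeros, and these pointers cost slightly less, because the hidden bits are biased toward zero. The next lemma shows that the saving is larger when both phases occur early.

\begin{lemma}\label{lem:integral}
Let $d:[0,\infty)\to\mathbb{R}$ be continuous and piecewise linear with bounded support. Assume that $d(0)=0$, $|d'|\leq1$, and $|\alpha d(\alpha)|\leq0.16$ for all $\alpha$. Then~\eqref{eq:profile} is a profile, and
\begin{equation}\label{eq:product}
 RM\leq\Bigl(\frac{\sqrt\pi}{2}-\frac{\Delta(d)}{4}\Bigr)^2,
\end{equation}
where
\begin{align*}
 \Delta(d)&=\int_0^\infty d(\alpha)^2\,\omega(\alpha^2)\,d\alpha,\\
 \omega(z)&=e^{-z}(0.424-1.462z).
\end{align*}
\end{lemma}

The proof is given in Appendix~\ref{app:integral}. The constant $0.424$ is a lower estimate for $1/\log2-1$, which is positive because a bit carries less than one nat.

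\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\leq a\leq p$ with $p+a\leq1$, consider the tent function
\[
 \Lambda_{p,a}(\alpha)=\max\{a-|\alpha-p|,0\}.
\]
It satisfies $\alpha\Lambda_{p,a}(\alpha)\leq pa$, and
\[
 \int\Lambda_{p,a}^2\,d\alpha=\frac{2a^3}{3},\qquad
 \int\alpha^2\Lambda_{p,a}^2\,d\alpha=\frac{2a^3}{3}\Bigl(p^2+\frac{a^2}{10}\Bigr).
\]
The function $\omega$ is decreasing and convex on $[0,1]$, since $\omega'(z)=e^{-z}(1.462z-1.886)$ and $\omega''(z)=e^{-z}(3.348-1.462z)$. Hence, Jensen's inequality gives
\begin{equation}\label{eq:tent}
 \Delta(\Lambda_{p,a})\geq\frac{2a^3}{3}\,\omega\Bigl(p^2+\frac{a^2}{10}\Bigr).
\end{equation}

For a uniformly random message, take $d=\Lambda_{0.4,\,0.4}$. Since $\omega(0.176)>0.1397$, we obtain $\Delta(d)>0.00596$ from~\eqref{eq:tent}. By Lemma~\ref{lem:integral}, $RM<0.7828$, and Proposition~\ref{prop:limit} gives the code $\cC'$.

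For the worst message, zeros must not be slower than ones on average. We therefore add a second phase in which the zeros lead. For $0\leq a\leq0.2$, let
\[
 d_a=\Lambda_{0.25,\,0.25}-\Lambda_{0.5+a,\,a}.
\]
The two tents are supported on $[0,0.5]$ and $[0.5,0.5+2a]$, so $d_a$ satisfies the assumptions of Lemma~\ref{lem:integral}. We have $\omega(0.06875)>0.3019$ and $\omega(0.494)>-0.182$. Since $(0.5+a)^2+a^2/10\leq0.494$, \eqref{eq:tent} gives
\[
 \Delta(d_a)>\frac{0.3019}{96}-\frac23(0.2)^3(0.182)>0.00217 .
\]
Consequently, $RM<0.78444$ for every $a\in[0,0.2]$.

It remains to choose $a$ with $M_0=M_1$. By~\eqref{eq:M},
\begin{equation}\label{eq:balance}
 \frac{M_0-M_1}{2}=\int_0^\infty e^{-\alpha^2}\sinh\bigl(\alpha d_a(\alpha)\bigr)\,d\alpha .
\end{equation}
This is continuous in $a$ and positive at $a=0$. Now let $a=0.2$. Since $\sinh z\leq1.001z$ on $[0,1/16]$, the first tent contributes at most
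\[
 1.001\int\alpha\,\Lambda_{0.25,\,0.25}(\alpha)\,d\alpha=\frac{1.001}{64}<0.0157 .
\]
The function $\alpha e^{-\alpha^2}$ is concave on $[0.5,0.9]$, so it lies above its chord. The second tent is symmetric and has area $0.04$. Its contribution is therefore negative, with absolute value at least
\[
 0.04\cdot\frac{0.5e^{-0.25}+0.9e^{-0.81}}{2}>0.0157 .
\]
Thus, \eqref{eq:balance} is negative at $a=0.2$, and it vanishes for some $a\in(0,0.2)$. For this $a$, we have $R\max\{M_0,M_1\}=RM<0.78444$, and Proposition~\ref{prop:limit} gives the code $\cC$.
\end{proof}

\section{A Separation from All Linear Codes}\label{sec:separation}
Theorem~\ref{thm:main} compares our codes with the ensembles of~\cite{beg}. We now give a criterion under which they outperform every linear code, without any assumption on its structure. We require nearly optimal recovery of the whole message, and ask how often a requested bit is available halfway through. Partial recovery from few reads was studied for LT codes in~\cite{sanghavi}, and two-point criteria of this type appear in~\cite{rp}.

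\begin{theorem}\label{thm:separation}
Let $t$ be an integer with $2t=(1+\varepsilon)k$, where $\varepsilon>0$, and let $\eta>0$. Consider codes for which, for every message, $2t$ reads determine all bits with probability at least $1-\eta$. Let $p=\min_i\Prob\{\tau_i(\bfx)\leq t\}$, where $\bfx$ is uniform.
\begin{enumerate}
\item[(i)] Every linear code of this kind satisfies $p\leq\sqrt{\varepsilon+\eta}$.
\item[(ii)] If $\varepsilon$ is smaller than an absolute constant, then for every sufficiently large even $\ell$ there is a code of this kind with $p\geq1.33\sqrt\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), each strand of a linear code consists of $\ell$ linear forms in $\bfx$. Let $V,V'\subseteq\F_2^m$ be the spans of the forms in the first $t$ reads and in the next $t$ reads. A bit is determined exactly when its unit vector $\bfe_i$ lies in the span of the forms read. Since $V$ and $V'$ are independent, $\bfe_i\in V\cap V'$ with probability at least $p^2$. Therefore,
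\begin{align*}
 (1-\eta)m&\leq\E\dim(V+V')\\
 &\leq2t\ell-\E\dim(V\cap V')\leq(1+\varepsilon-p^2)m .
\end{align*}

For (ii), let $H=g_0+g_1$. Differentiating~\eqref{eq:g} gives $\partial H/\partial\lambda_b=-g_b$. Also, $H(0,0)=1$, and $H=u$ when $\lambda_0=\lambda_1$. Fix $\lambda>0$ and let $K=2t$. Take $D$ layers with threshold $t$ and value $1$, followed by $D$ layers with threshold $2t$ and value $0$, all of intensity $\lambda/(tD)$. As $D\to\infty$, the cost~\eqref{eq:cost} tends to
\[
 \frac{1-H(0,\lambda)}{t}+\frac{H(0,2\lambda)-H(2\lambda,2\lambda)}{2t}+\frac{u(2\lambda,2\lambda)}{2t}.
\]
This equals $(1+f(\lambda))/(2t)$, where
\begin{align*}
 f(\lambda)&=1-2H(0,\lambda)+H(0,2\lambda)\\
 &=\Bigl(2-\frac1{\log2}\Bigr)\frac{\lambda^2}{4}+O(\lambda^3).
\end{align*}
The expansion uses $\partial^2H/\partial\lambda_1^2=\frac12-\frac1{4\log2}$ at the origin.

Take $\lambda=2.67\sqrt\varepsilon$. Since $(2-1/\log2)(2.67)^2/4<0.994$, for small $\varepsilon$ we have
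\[
 f(\lambda)<\varepsilon\qquad\text{and}\qquad\frac{1-e^{-\lambda}}{2}>1.33\sqrt\varepsilon .
\]
For large $D$, the cost is then smaller than $1/k$. Apply Proposition~\ref{prop:code} with a parameter $\eta'\leq\eta$, and with $n$ so large that $2t$ reads are distinct with probability at least $1-\eta'$. Part~(i) of that proposition gives the required full recovery. Since $t\kappa_1(t)=\lambda$ and $\Prob\{y_i=1\}=1/2$, part~(ii) gives
\[
 p\geq(1-\eta')\,\frac{1-e^{-\lambda}-\eta'}{2},
\]
which exceeds $1.33\sqrt\varepsilon$ for small $\eta'$.
\end{proof}

\section{Conclusion}
We proved that nonlinear codes recover a prescribed bit with fewer than $\pi k/4$ reads in expectation, for every message, at positive rate, and without error. Hence, for bit requests, the lower bound of~\cite{hby,beg} does not extend to arbitrary codes. We also showed that the same construction outperforms every linear code when nearly optimal full recovery is required.

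Several questions remain open. We have not optimized the profile, and we do not know the optimal constant for bit requests. Our codes are not practical, since the decoder searches tables of size exponential in the block length. Finally, our gain relies on the inequality $\log2<1$, and we do not know whether any code goes below $\pi/4$ when an entire strand is requested.

\appendices

\section{Proofs for Section~\ref{sec:construction}}\label{app:code}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
The numbers of choices of $A$, $j$, and $s$ do not depend on $m$, so it suffices to treat one choice at a time. All estimates below are the same for every balanced $\bfy$.

We first estimate the number of hidden positions. The set $U(A,s)\cap Y_b$ consists of the elements of $Y_b$ that are missed by $|A|\sigma_b(s)m/2+O(1)$ independent uniform samples from $Y_b$. Its expected size is $\frac m2e^{-|A|\sigma_b(s)}+O(1)$. Changing one sample changes the size by at most one, so its variance is $O(m)$ by the Efron--Stein inequality. By Chebyshev's inequality, with probability $1-o(1)$,
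\begin{equation}\label{eq:hidden}
 \Bigl||U(A,s)\cap Y_b|-\frac m2e^{-|A|\sigma_b(s)}\Bigr|\leq m^{3/5},\quad b\in\{0,1\}.
\end{equation}

For (a), use the notation $U$, $b$, $\blam$, $v$ of~\eqref{eq:v}. Condition on the sequences of all layers before $s$, and assume that~\eqref{eq:hidden} holds for $U=U(A,s-1)$. The sequence $(j,s)$ is independent of this conditioning.

All coordinates of $P_{j,s}$ lie in $Y_b$. The number of them in $U$ is binomial, with variance $O(m)$ and mean
\[
 \frac{2w_s|U\cap Y_b|}{m}=e^{-\lambda_b}w_s+O(m^{3/5}).
\]
Hence, $P_{j,s}$ is plausible with probability $1-o(1)$.

It remains to exclude an earlier plausible entry with the same residue. Let $\xi=|U\cap Y_b|/|U|\in(0,1]$. For a uniform entry, let $Z$ be the number of its coordinates in $U$, and let $\mathcal{E}$ be the event that all its coordinates lie in $U\cup Y_b$. The entry is plausible with probability at most
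\[
 \xi^{-v}\,\E\bigl[\xi^Z\mathbf{1}_{\mathcal{E}}\bigr]
 =\xi^{-v}\Bigl(\frac{|Y_b\setminus U|+\xi|U|}{m}\Bigr)^{w_s}
 =\xi^{-v}2^{-w_s}.
\]
Given $I_{j,s}$, each earlier entry is uniform among the entries that are not admissible. These form at least half of all entries, so each earlier entry is plausible with probability at most $2\xi^{-v}2^{-w_s}$. At most $2^{-h_s}I_{j,s}$ earlier indices have the stored residue, and $\E[I_{j,s}]=2^{w_s}$. Therefore, the probability that one of them is plausible is at most $2\xi^{-v}2^{-h_s}$.

By~\eqref{eq:hidden}, $\xi=e^{-\lambda_b}/(2u(\blam))+o(1)$. Together with~\eqref{eq:g} and~\eqref{eq:v}, this gives
\[
 v\log_2(1/\xi)=mr_s\,g_b(\blam)+o(m).
\]
By the choice of $h_s$, the last probability is at most $2^{-\theta r_sm+o(m)}$, which proves (a).

For (b), \eqref{eq:hidden} gives $|U(A,L)|=m\,u(K\bsig(L))+o(m)$. The stacked matrix is uniform, has $Kh$ rows, and is independent of $U(A,L)$. Each nonzero combination of its columns vanishes with probability $2^{-Kh}$. Hence, the columns indexed by $U(A,L)$ are dependent with probability at most $2^{|U(A,L)|-Kh}\leq2^{-\theta m+o(m)}$.
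\end{proof}

\section{Proofs for Section~\ref{sec:integral}}\label{app:integral}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Since $d(0)=0$ and $1\pm d'\geq0$, \eqref{eq:profile} is a profile. Put $\delta=\alpha d(\alpha)$, so that $\alpha\brho(\alpha)=(\alpha^2-\delta,\alpha^2+\delta)$, and define
\[
 F(z)=\frac{\cosh z\,\log(2\cosh z)-z\sinh z}{\log2}.
\]
This function is even, $F(0)=1$, and
\begin{align}
 F'(z)&=\frac{\sinh z\,\log(2\cosh z)-z\cosh z}{\log2},\label{eq:F1}\\
 F''(z)&=F(z)-\frac{1}{\log2\,\cosh z}.\label{eq:F2}
\end{align}
At the point $\alpha\brho(\alpha)$, \eqref{eq:g} gives
\[
 g_1+g_0=e^{-\alpha^2}F(\delta),\qquad g_1-g_0=-e^{-\alpha^2}F'(\delta).
\]
Let $\Psi=1-F$. Then~\eqref{eq:R} becomes
\begin{equation}\label{eq:R2}
 R=\frac{\sqrt\pi}{2}+\int_0^\infty e^{-\alpha^2}\bigl(d'(\alpha)\Psi'(\delta)-\Psi(\delta)\bigr)\,d\alpha .
\end{equation}
Outside the finitely many corners of $d$,
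\[
 d'(\alpha)\Psi'(\delta)=\frac1\alpha\,\frac{d}{d\alpha}\Psi(\delta)-\frac{\delta\Psi'(\delta)}{\alpha^2}.
\]
We integrate the first term by parts. The boundary terms vanish, because $\Psi(\delta)=O(\alpha^4)$ near zero and $d$ has bounded support. Thus,
\[
 \int_0^\infty\frac{e^{-\alpha^2}}{\alpha}\,\frac{d}{d\alpha}\Psi(\delta)\,d\alpha
 =\int_0^\infty e^{-\alpha^2}\Bigl(2+\frac1{\alpha^2}\Bigr)\Psi(\delta)\,d\alpha .
\]
Substitute this into~\eqref{eq:R2}, and add $M=\int_0^\infty e^{-\alpha^2}\cosh\delta\,d\alpha$. With $\Theta(z)=\cosh z-F(z)$, we obtain
\begin{multline}\label{eq:sum}
 R+M=\sqrt\pi\\
 -\int_0^\infty e^{-\alpha^2}\Bigl(\frac{\delta\Psi'(\delta)-\Psi(\delta)}{\alpha^2}-\Theta(\delta)\Bigr)d\alpha .
\end{multline}

We bound the two terms in the integrand. Both are even in $\delta$, so let $0\leq z\leq0.16$, where $\cosh z<1.01283$. By~\eqref{eq:F2},
\[
 \Psi''(z)-\Psi(z)=\frac1{\log2\,\cosh z}-1\geq0.424 .
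\]
Since $\Psi(0)=\Psi'(0)=0$, it follows that
\[
 \Psi(z)=\int_0^z\sinh(z-t)\bigl(\Psi''(t)-\Psi(t)\bigr)\,dt\geq0 .
\]
Hence, $\Psi''(z)\geq0.424$, and
\[
 z\Psi'(z)-\Psi(z)=\int_0^zt\,\Psi''(t)\,dt\geq0.424\,\frac{z^2}{2}.
\]
Next, $\Theta(0)=0$, and~\eqref{eq:F1} gives
\[
 \Theta'(z)=\frac{z\cosh z-\sinh z\,\log\cosh z}{\log2}\leq1.462\,z,
\]
so $\Theta(z)\leq1.462\,z^2/2$.

Inserting both bounds into~\eqref{eq:sum} and using $\delta^2=\alpha^2d(\alpha)^2$, we obtain $R+M\leq\sqrt\pi-\Delta(d)/2$. Since $R,M>0$, the inequality $RM\leq(R+M)^2/4$ proves~\eqref{eq:product}.
\end{proof}

\end{document}
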